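\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\new}{\mathrm{new}}
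\newcommand{\nr}{\mathrm{nr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Big monodromy and the Tate conjecture\\
in Kummer towers of Lefschetz pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to\Pp^1$ be a Lefschetz pencil over a number field, with non-zero
vanishing cohomology and multiplicatively independent critical values. Let
$X_d$ be its pull-back under $t=u^d$. We prove that, for every character
$\chi$ of sufficiently large order $d$, the Galois representation on the
$\chi$-part of the middle cohomology of $X_d$ has Zariski dense image in the
general linear group. The dimension of $X$ and the prime factors of $d$ are
arbitrary. It follows that the Tate conjecture and the semisimplicity
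conjecture for the whole tower reduce to a single level.
\end{abstract}

\section*{Introduction}

The Galois representations on the cohomology of a smooth projective variety
over a number field are expected to be semisimple, and their Tate classes are
expected to be algebraic. For $H^1$, the theorems of Faltings \cite{Fal} give
a starting point for computing the Galois image. In higher degree nothing
comparable is available. Examples with a large image are usually found by
Hilbert irreducibility, as in \cite{Te}, which treats one family at a time and
does not say which members are good. In this paper we fix one variety and
determine the Galois images at all but finitely many levels of an infinite
tower above it.

Let $K$ be a number field and $Z/K$ a smooth projective geometrically
connected variety of dimension $n\ge1$. Blowing up the base locus of a
Lefschetz pencil on $Z$ gives a morphism $f:X\to\Pp^1$, which we also call a
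Lefschetz pencil. Assume that $0$ and $\infty$ are regular values, and let
$c_1,\dots,c_N$ be the critical values. We say that $f$ is {\em admissible}
if its vanishing cohomology is non-zero and the $c_i$ are multiplicatively
independent. The second condition is mild: it holds for $f-t_0$ for all but
finitely many $t_0\in K$ (cf.\ Proposition \ref{origin}). The {\em Kummer
tower} of $f$ consists of the smooth projective varieties
$$X_d=\{(x,u)\in X\times\Pp^1 \mid f(x)=u^d\},\qquad d\ge1 .$$
For a faithful character $\chi:\mu_d\to\ol{\Qq}_\ell^\times$ let $H_\chi$ be
the $\chi$-eigenspace in $H^n(X_{d,\ol K},\ol{\Qq}_\ell)$. It is a
representation of the absolute Galois group of $K(\mu_d)$. We say that the
tower has {\em big monodromy at level $d$} if the image of this
representation is Zariski dense in $\GL(H_\chi)$ for all $\ell$ and all
faithful $\chi$. The problem we address is whether infinitely many levels can
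fail to have big monodromy, and in particular whether new Tate classes can
keep appearing in the tower.

For surfaces, the corresponding problem for {\em algebraic} classes is the
question whether Mordell--Weil ranks are bounded over the fields
$\Cc(t^{1/d})$. It was studied by Stiller \cite{St}, Fastenberg \cite{Fas}
and Ellenberg \cite{El}, and it is answered positively in the recent preprint
\cite{MW}. Such a bound does not exclude Tate classes unless the Tate
conjecture is already known. In another direction, Katz \cite{Ka} proved
equidistribution theorems for the Frobenius classes on spaces like $H_\chi$,
as $\chi$ runs through all characters of a large finite field. Characters of a
given order are negligible in these averages. Lawrence and Sawin \cite{LS}
proved that sufficiently general twists have big {\em geometric} monodromy,
for hypersurfaces which move in an abelian variety. Our result concerns each
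individual character and a variety which does not move.

\begin{mainthm}[cf.\ Thm.\ \ref{main}]
The Kummer tower of an admissible Lefschetz pencil over a number field has big
monodromy at all but finitely many levels.
\end{mainthm}

The theorem includes the levels of large prime order, which do not fit into
one $\ell$-adic analytic family of characters. We therefore let the prime
$\ell$ depend on $d$, and take it so that the $\ell$-part of $d$ is maximal.
The exponents $a/d$ of the twisted de Rham complexes are then $\ell$-adically
large, and the stationary phase expansions at the $N$ double points converge
(Section 2). These expansions describe how the inertia group at $\ell$ moves
one eigenspace to another (Section 3). A Galois stable subspace thus becomes a
single subspace of $\Cc_\ell^N$, or of a tensor space, which has to be in
special position with respect to a great many Hodge filtrations. A zero
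estimate, proved in the Appendix, shows that this is impossible.

Two ideas in this argument have precedents. For Fermat curves, Coleman and
McCallum \cite{CM} showed that the cohomology is carried by a small disc
around a critical point. Excluding subrepresentations by the generic position
of a Hodge filtration is an idea of Lawrence and Venkatesh \cite{LV}.

\begin{maincor}[cf.\ Cor.\ \ref{tate}]
Let $f:X\to\Pp^1$ be admissible. There is an integer $d_1\ge1$ with the
following properties.
\begin{enumerate}
\item[i)] For every $d$, each of the Tate conjecture and the semisimplicity
conjecture holds for $X_d$ if and only if it holds for $X_{\gcd(d,d_1)}$.
\item[ii)] If $Z=\Pp^2$, or $Z=\Pp^3$, or $f$ is a pencil of hyperplane
sections of a cubic fourfold in $\Pp^5$, then both conjectures hold for $X_d$
whenever $\gcd(d,d_1)=1$.
\end{enumerate}
\end{maincor}

The method says nothing about the finitely many remaining levels, and it does
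not apply to Hodge classes.

\section{Notation and background material}

In this section we describe the de Rham cohomology of the tower by a single
difference module. The independence of the $c_i$ is used only where we say so.

We write $G_F$ for the absolute Galois group of a field $F$. The field
$\Cc_\ell$ is the completion of $\ol\Qq_\ell$, with $|\ell|=1/\ell$. For fixed
$x\in K^\times$, the numbers $|x|$ and $|x|^{-1}$ are bounded independently of
$\ell$ and of the embedding $K\to\Cc_\ell$. The {\em new part} of a
representation of $\mu_d$ is the summand corresponding to the faithful
characters.

The critical points $x_1,\dots,x_N$ of $f$ are non-degenerate, and the values
$c_i=f(x_i)$ are distinct. Away from the $c_i$, the local system
$R^{n-1}f_*\Cc$ is the sum of a constant system and the vanishing cohomology
$\Vv$. We always assume $\Vv\ne0$. Then $\Vv$ is irreducible and has
non-trivial monodromy around every $c_i$, which is unipotent if $n$ is even
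\cite[\S4]{De}.

Put $D_0=f^{-1}(0)$, $D_\infty=f^{-1}(\infty)$, $D=D_0+D_\infty$ and
$U=X\setminus D$. For an indeterminate $s$ consider the complex
$$\cC=\bigl(\Omega_X^\bullet(\log D)(-D_\infty)\otimes K[s],\ \nabla\bigr),
\qquad \nabla=\dd+s\,\tfrac{\dd f}{f}\wedge .$$
Let $M=\Hh^n(X,\cC)\otimes_{K[s]}K(s)$, and let $\Fil^pM$ be the span of the
image of $\Hh^n(X,\cC^{\ge p})$. For $0<a<d$ let $H_a\subset H^n_\dR(X_d/K)$
be the subspace on which $\zeta\in\mu_d$ acts by $\zeta^a$.

\begin{prop}\label{derham}
\begin{enumerate}
\item[a)] We have $\dim M=N$.
\item[b)] Let $e_1,\dots,e_N\in\Hh^n(X,\cC)$ be a basis of $M$ adapted to the
filtration. If $d$ is large and $\gcd(a,d)=1$, then it specializes at $s=a/d$
to a basis of $H_a$ adapted to the Hodge filtration. Moreover
$H^j(X_d)^\new=0$ for $j\neq n$ and large $d$.
\item[c)] The filtration of $M$ is symmetric about $n/2$ and has at least two
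jumps. In particular $N\ge2$.
\end{enumerate}
\end{prop}

{\em Proof.} Part a). Put $\hbar=1/s$ and use the differential
$\hbar\,\dd+\frac{\dd f}{f}\wedge$ over the local ring $K[\hbar]_{(\hbar)}$.
Over $K(s)$ this gives an isomorphic complex. Its hypercohomology is finitely
generated, because $X$ is proper. Modulo $\hbar$ we get the Koszul complex of
the section $\dd f/f$ of $\Omega^1_X(\log D)$, whose zeros are the $x_i$ and
are simple. So the hypercohomology modulo $\hbar$ is $N$-dimensional and lies
in degree $n$. By the long exact sequence and Nakayama's lemma, $\Hh^j=0$ for
$j\ne n$ and $\Hh^n$ is free of rank $N$. The reduction of $\Hh^n$ modulo
$\hbar$ is given by evaluating $n$-forms at the $x_i$.

Part b). Multiplication by $u^a$ identifies $\cC|_{s=a/d}$ with the $a$-th
eigenspace of the logarithmic de Rham complex of $X_d$
(cf.\ \cite[\S3]{EV}). The group $\mu_d$ acts trivially on the divisor above
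$D$, so removing this divisor does not change the $a$-th eigenspace in
cohomology or its Hodge filtration. After inverting one polynomial in $s$, the
modules $\Hh^j(X,\cC^{\ge p})$ and the cokernels of the maps between them
become free. Their formation then commutes with specialization. For large $d$
no reduced fraction $a/d$ is a root of this polynomial.

Part c). Complex conjugation exchanges $H_a$ and $H_{d-a}$, which gives the
symmetry. Suppose there is only one jump. Then $n$ is even and, by b),
$\dim\Fil^{n/2+1}H^n_\dR(X_d)$ is bounded as $d$ runs through the primes. The
variation $\Vv$ has odd weight $n-1$. Let $\cE=\Fil^p$ be its smallest
non-zero Hodge bundle, canonically extended to $\Pp^1$. Then $p\ge n/2$, and
$\cE$ is a proper subbundle. It is not flat, because $\Vv$ is irreducible.
Hence $\deg\cE>0$ by \cite{Pe}. Let $\cE_d$ be its pull-back to the $u$-line.
By Zucker's theory \cite{Zu}, $H^0(\Pp^1,\cE_d\otimes\Omega^1)$ embeds into
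the step $\Fil^{p+1}$ of a subquotient of $H^n(X_d)$. By Riemann--Roch its
dimension is at least $d\deg\cE-\mathrm{rk}\,\cE$, a contradiction.
\hfill$\Box$

We fix a basis $e_1,\dots,e_N$ as in b). Since $s+j$ is invertible in $K(s)$
for all $j\in\Zz$, we also have
$M=\Hh^n(U,(\Omega^\bullet_U\otimes K(s),\nabla))$. The map
$\omega(s)\mapsto f\omega(s+1)$ commutes with $\nabla$. It induces a
semilinear bijection $\tau:M\to M$.

\begin{prop}\label{simple}
The space $M\otimes_K\ol K$ has no $\tau$-stable $\ol K(s)$-subspace other
than $0$ and itself.
\end{prop}

{\em Proof.} We may work over $\Cc$. Let $t$ act by $\tau$ and
$-\partial_tt$ by $s$. Then $\Hh^n(U,(\Omega_U^\bullet[s],\nabla))$ is the
module of global sections of the Gauss--Manin system $\mathcal{H}^0f_+\cO_U$
on $\Gm$, and $M$ is its Mellin transform (cf.\ \cite{LoS}). The composition
factors of this system with full support are copies of $\cO_{\Gm}$ and the
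middle extension of $\Vv$. There are no punctual factors, since the space of
vanishing cycles at $c_i$ is a line and $\Vv$ already accounts for it. The
module $\cO(\Gm)$ is $\Cc[s]$-torsion. So $M$ is the localization of one
simple module, and is therefore simple.\hfill$\Box$

\section{Uniformity properties of stationary phase expansions}

In this section we expand the classes in $M$ at the critical points, with
bounds which hold at all finite places at once.

\begin{defi}
A series $\sum g_\alpha y^\alpha\in K[[y_1,\dots,y_n]]$ is {\em tempered} if
there is a constant $R\ge1$ such that $|g_\alpha|\le R^{1+|\alpha|}$ for all
$\alpha$, all primes $\ell$ and all embeddings $K\to\Cc_\ell$. An element of
$K((1/s))$ is tempered if it is a power of $s$ times a tempered series in
$1/s$.
\end{defi}

Tempered series are stable under sums, products, derivatives, substitution and
inversion of units. The inverse function theorem also holds for them. Indeed,
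if $|\varpi|\le R^{-3}$, then the terms of degree $\ge2$ of
$\varpi^{-1}g(\varpi y)$ have integral coefficients, and an integral
substitution tangent to the identity has an integral inverse. The tempered
elements of $K((1/s))$ form a field. Each of them converges at every
$s\in\Cc_\ell$ for which $|s|$ exceeds a bound independent of $\ell$.

Put $q=\frac12(y_1^2+\dots+y_n^2)$.

\begin{lemm}\label{morse}
After a finite extension of $K$, there are formal coordinates
$y_1,\dots,y_n$ at each $x_i$ such that $f=c_ie^{q}$, and such that every
function regular at $x_i$ has a tempered expansion.
\end{lemm}

{\em Proof.} Start with \'etale coordinates. In these, regular functions are
tempered by the inverse function theorem. The series $\log(1+y)$ and
$\sqrt{1+y}$ are tempered. Now apply to $\log(f/c_i)$ the usual proof of the
Morse lemma by completing squares. It uses only the operations listed above
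and the square roots of finitely many constants.\hfill$\Box$

We replace $K$ by this extension. Define the formal Gaussian integral
$\Lambda_s:K[[y]]\to K[[1/s]]$ by
$$\Lambda_s\Bigl(\sum_\alpha g_\alpha y^\alpha\Bigr)
=\sum_\alpha g_{2\alpha}\,(-s)^{-|\alpha|}\prod_j(2\alpha_j-1)!!\,.$$
By recursion on monomials, it is the only continuous linear map which sends $1$
to $1$ and kills the images of the operators $\partial_j+sy_j$. It sends
tempered series to tempered series.

Choose an affine open $U'\subset U$ containing all the $x_i$. On $U'$ a class
in $M$ is represented by an $n$-form with coefficients in $K(s)$. Write this
form as $g\,\dd y_1\cdots\dd y_n$ at $x_i$ and apply $\Lambda_s$ to $g$. This
gives well defined $K(s)$-linear maps
$$\lambda_i:M\to K((1/s)),\qquad i=1,\dots,N .$$
Let $\Pi=(\lambda_i(e_j))$. Its entries are tempered. Let $T$ be the
automorphism $s\mapsto s+1$ of $K((1/s))$, and put
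$\kappa=\Lambda_s(e^q)\in1+s^{-1}K[[1/s]]$.

\begin{lemm}\label{pi}
The matrix $\Pi$ is invertible, and
$\lambda_i\circ\tau=c_i\kappa\cdot T\circ\lambda_i$.
\end{lemm}

{\em Proof.} We have $\Lambda_s(g)\equiv g(0)$ modulo $\hbar$. So
$(\lambda_i)$ maps the lattice from the proof of Proposition \ref{derham} a)
to $K[[\hbar]]^N$, and is an isomorphism modulo $\hbar$. This proves the
first assertion. The map $g\mapsto\Lambda_s(e^qg)$ kills the images of the
operators $\partial_j+(s+1)y_j$, so it equals $\kappa\Lambda_{s+1}$. This
proves the second.\hfill$\Box$

The next proof is a standard argument from the Galois theory of difference
equations (cf.\ \cite{PS}).

\begin{prop}\label{dense}
Assume that $f$ is admissible, and let $z_1,\dots,z_N$ be indeterminates. Then
the entries of $Y=\diag(z_i)\,\Pi$ are algebraically independent over
$\ol K(s)$.
\end{prop}

{\em Proof.} Put $k=\ol K$ and $\cL=k((1/s))(z_1,\dots,z_N)$. Extend $T$ to
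$\cL$ by $Tz_i=c_i\kappa z_i$. By Lemma \ref{pi} we have $TY=YS$, where
$S\in\GL_N(k(s))$ is the matrix of $\tau$.

We first show that $\cL^T=k$. Write a non-zero invariant as a quotient of
coprime Laurent polynomials in the $z_i$, where the denominator has constant
term $1$. As $T$ preserves supports, the numerator and the denominator are
both invariant. If $gz^\nu$ is one of their terms, then comparing leading
coefficients in $1/s$ gives $c^\nu=1$. Hence $\nu=0$ and $Tg=g$, so $g\in k$.

Let $L\subset\cL$ be the field generated over $k(s)$ by the entries of $Y$.
The map $\partial\mapsto(\partial Y)Y^{-1}$ embeds
$\mathrm{Der}_{k(s)}(L,\cL)$ into $\mf{gl}_N(\cL)$. It carries
$T\partial T^{-1}$ to $T((\partial Y)Y^{-1})$. So its image is $T$-stable, and
the reduced echelon basis of the image is $T$-invariant. Thus the image is
$\mf g\otimes_k\cL$ for a subspace $\mf g\subset\mf{gl}_N(k)$, whose dimension
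is the transcendence degree of $L/k(s)$. The derivations attached to $\mf g$
preserve $L$, so $\mf g$ is a Lie algebra. It contains the diagonal matrices,
which come from the derivations $z_i\,\partial/\partial z_i$. Hence it is
spanned by matrix units.

Suppose that $\mf g\ne\mf{gl}_N$. Then there is a non-empty proper subset
$I\subset\{1,\dots,N\}$ such that the entries $(i,j)$ with $i\in I$ and
$j\notin I$ vanish on $\mf g$. The span of the rows of $Y$ indexed by $I$ is
then stable under all derivations of $L/k(s)$. So it is defined over the
algebraic closure $L_0$ of $k(s)$ in $L$. The extension $L_0/k(s)$ is finite
and $T$-stable, so its branch locus is invariant under translation by $1$. It
is therefore unramified outside $\infty$, and $L_0=k(s)$. Consequently, for
$i\in I$, the map $\lambda_i$ has a non-zero kernel on $M\otimes_Kk$. By Lemma
\ref{pi} this kernel is proper and $\tau$-stable. This contradicts Proposition
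\ref{simple}.\hfill$\Box$

\begin{coro}\label{nonzero}
Assume that $f$ is admissible. Let $E$ be an irreducible algebraic
representation of $\GL_N$ over $K$, let $\varphi\ne0$ be a linear form on $E$,
and let $w\neq0$ be a weight vector for the diagonal torus. Then
$\varphi(\Pi^{-1}w)\ne0$ in $K((1/s))$.
\end{coro}

{\em Proof.} Otherwise $\varphi(Y^{-1}w)=0$. By Proposition \ref{dense},
$\varphi$ then vanishes on the orbit of $w$, which spans $E$.\hfill$\Box$

We shall need to pass from such series to their values. For $d\ge2$ let
$Q=Q(d)$ be the largest prime power dividing $d$, and let $\ell=\ell(d)$ be
the corresponding prime. Then $Q\to\infty$ as $d\to\infty$, and $|a/d|=Q$ in
$\Cc_\ell$ if $\gcd(a,d)=1$. Fix an integer $m\ge1$, let $\ell^e$ be its
$\ell$-part, and put $\delta=\ell^ed/Q$. By a {\em class} we mean a non-empty
set of the form
$$\cA=\{a\in\Zz\mid 0<a<d,\ \gcd(a,d)=1,\ a\equiv a_0\bmod\delta\}.$$

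\begin{thm}\label{zeros}
Let $\gamma_1,\dots,\gamma_r\in K^\times$, and assume that
$\gamma_i/\gamma_j$ is not a root of unity for $i\ne j$. Let $\cV$ be a finite
dimensional $K$-space of tempered elements of $K((1/s))$, and let
$\varepsilon>0$. Then the following holds for all large $d$ and all embeddings
$K\to\Cc_\ell$, where $\ell=\ell(d)$. If $\beta_i\in\Cc_\ell$ satisfy
$\beta_i^{md}=\gamma_i^m$, and if $g_1,\dots,g_r\in\cV\otimes_K\Cc_\ell$ are
not all zero, then the equation
$$\sum_{i=1}^r\beta_i^{\,a}\,g_i(a/d)=0$$
has at most $\varepsilon|\cA|$ solutions $a$ in each class $\cA$.
\end{thm}

The proof is given in the Appendix.

\section{Monodromy computations}

We use two results from the literature. The first is the Hyodo--Kato theory of
overconvergent (dagger) spaces.

\begin{thm}[Colmez, Nizio\l\ \cite{CN1}, \cite{CN2}]\label{hk}
To every smooth quasi-compact dagger variety $B$ over $\Cc_\ell$ one can
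attach, functorially, a finite dimensional $\Qq_\ell^\nr$-space $H^n_\HK(B)$
with a semilinear Frobenius, and an isomorphism
$H^n_\HK(B)\otimes\Cc_\ell\cong H^n_\dR(B)$. If $B$ is defined over a finite
extension $F/\Qq_\ell$, then $G_F$ acts semilinearly on $H^n_\HK(B)$ by
functoriality. If moreover $B$ is projective, then $H^n(B,\Qq_\ell)$ is
potentially semistable, and there is a functorial isomorphism
$$D_\pst(H^n(B,\Qq_\ell))\cong H^n_\HK(B).$$
It respects Frobenius, the action of $G_F$ and, after extension of scalars to
$\Cc_\ell$, the Hodge filtration.
\end{thm}

Recall from \cite{Fo} that $D_\pst$ is an exact tensor functor on potentially
semistable representations and is strict for the filtrations. For each such
representation, the sum of the Frobenius slopes equals the sum of the jumps of
the filtration, both counted with multiplicity.

\begin{thm}[Hui {\cite[Thm.\ 3.19, Rem.\ 3.22]{Hui}}]\label{hui}
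Let $(\rho_{\mf l})$ be a compatible system of semisimple $\mf l$-adic Galois
representations of a number field, with coefficients in a number field. Then
the semisimple rank of the Zariski closure of the image of $\rho_{\mf l}$ is
independent of $\mf l$.
\end{thm}

\begin{thm}\label{main}
Let $f:X\to\Pp^1$ be an admissible Lefschetz pencil over a number field $K$.
There is a constant $d_0$ such that, for every $d\ge d_0$, every prime $\ell$
and every faithful $\chi:\mu_d\to\ol\Qq_\ell^\times$, the image of
$G_{K(\mu_d)}$ is Zariski dense in $\GL(H_\chi)\cong\GL_N$.
\end{thm}

The proof takes up the rest of this section. It suffices to prove the theorem
over a finite extension of $K$, so we may use the results of Section 2.

We first choose the integer $m$. Call a prime $\ell$ {\em exceptional} if it
divides $2\,\mathrm{disc}(K)$, or if some $c_i$ is not a unit at some place
above $\ell$. Let $\cyc$ denote the $\ell$-adic cyclotomic character. For
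exceptional $\ell$ choose $e_\ell\ge2$ such that $1+\ell^{e_\ell}$ is a value
of $\cyc$ on the wild inertia group at each place above $\ell$. Let $m$ be the
product of these $\ell^{e_\ell}$.

Now let $d$ be large and $\ell=\ell(d)$. Fix an embedding $\ol K\to\Cc_\ell$,
and let $F$ be the closure of $K$. From now on $H_a$ stands for
$H_a\otimes_K\Cc_\ell$, and $a$ is prime to $d$. The basis $(e_j)$ identifies
$H_a$ with $\Cc_\ell^N$, and under this identification the Hodge filtration is
a coordinate flag which does not depend on $a$ or $d$.

Let $R$ be a common constant for the tempered expansions at the $x_i$ of a
finite set of generators of $\cO(U')$. Choose $\varrho\in\ell^{\Qq}$ with
$1/(4R)\le\varrho\le1/(2R)$, and let $\Delta$ be the closed dagger polydisc of
radius $\varrho$ over $F$. As $d$ is large, $Q\varrho^2>1$. The coordinates of
Lemma \ref{morse} define $F$-morphisms $\iota_i:\Delta\to U'$ with
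$f\circ\iota_i=c_ie^q$. Let $B\to\Delta$ be the $\mu_d$-torsor $w^d=e^q$.
Choose $b_i\in\ol\Qq_\ell$ with $b_i^d=c_i$. We obtain $N$ equivariant
morphisms with the same source,
$$j_i:B\to X_d,\qquad (y,w)\mapsto(\iota_i(y),\,b_iw).$$

\begin{lemm}\label{disc}
The eigenspace $H^n_\dR(B)_a$ is a line, and
$(j_i^*):H_a\to(H^n_\dR(B)_a)^N$ is an isomorphism with matrix
$\diag(b_i^a)\,\Pi(a/d)$.
\end{lemm}

{\em Proof.} Put $s=a/d$. The map $g\mapsto w^ag\,\dd y_1\cdots\dd y_n$
identifies $H^n_\dR(B)_a$ with the quotient of $\cO(\Delta)$ by the images of
the operators $\partial_j+sy_j$. We work in the Tate algebra of any radius
$\varrho'>\varrho$. Write $g=g(0)+\sum y_jg_j$ with
$\|g_j\|\le\|g\|/\varrho'$. Then
$$g=g(0)+\sum_j(\partial_j+sy_j)\frac{g_j}{s}-\frac1s\sum_j\partial_jg_j ,$$
and the last term has norm at most $\|g\|/(Q\varrho^2)$. Iterating, we see
that $1$ spans the quotient. On the other hand $\Lambda_{a/d}$ converges on
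$\cO(\Delta)$, kills the images of the operators, and sends $1$ to $1$. So it
identifies the quotient with $\Cc_\ell$.

Above $U'$ the class $e_j$ is represented by $u^a\omega_j$, where $\omega_j$
is the form used to define $\lambda_i(e_j)$. Since $j_i^*u^a=b_i^aw^a$, the
matrix is as stated. It is invertible for large $d$, because $\Pi^{-1}$ has
tempered entries.\hfill$\Box$

An element $\sigma$ of the inertia group of $F$ acts $\Qq_\ell^\nr$-linearly on
$H^n_\HK$. Let $\rho(\sigma)$ be the $\Cc_\ell$-{\em linear} extension of this
action to $H^n_\dR$. For a morphism $h$ over $\ol F$ between spaces defined
over $F$, functoriality gives
\begin{equation}\label{funct}
\rho(\sigma)\circ h^*=({}^\sigma h)^*\circ\rho(\sigma).
\end{equation}
Taking $h\in\mu_d$, we see that $\rho(\sigma)$ maps the $a$-th eigenspace to
the $a'$-th, where $\sigma(\zeta)^{a'}=\zeta^a$ for all $\zeta\in\mu_d$.

\begin{lemm}\label{transport}
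There are $\beta_1,\dots,\beta_N\in\Cc_\ell$ with $\beta_i^{md}=c_i^m$ such
that the isomorphisms
$$J_a=\diag(\beta_i^a)\,\Pi(a/d):H_a\to\Cc_\ell^N$$
have the following property. If $a$ and $a'$ lie in the same class, then there
is an element $\sigma$ of the inertia group such that
$\rho(\sigma)H_a=H_{a'}$ and $J_{a'}\,\rho(\sigma)\,J_a^{-1}$ is a scalar.
\end{lemm}

{\em Proof.} If $\ell$ is exceptional, choose $\sigma_0$ in the wild inertia
group with $\cyc(\sigma_0)=1+\ell^e$. Otherwise $e=0$, and we choose
$\sigma_0$ in the inertia group such that $\cyc(\sigma_0)$ topologically
generates $\Zz_\ell^\times$. In both cases $\cyc(\sigma_0)-1$ has valuation
$e$.

The element $b_i^Q$ is a root of $c_i$ of order prime to $\ell$. It generates
a tame extension of $F$, which is unramified if $\ell$ is not exceptional.
Hence $\sigma_0$ fixes it, and $\sigma_0(b_i)/b_i\in\mu_Q$. So there is
$\xi_i\in\mu_{Q\ell^e}$ with $\sigma_0(\xi_i)/\xi_i=\sigma_0(b_i)/b_i$. Put
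$\beta_i=b_i/\xi_i$. Then $\sigma_0$ fixes $\beta_i$, and
$\beta_i^{md}=c_i^m$.

Let $a$ and $a'$ lie in the same class. The closed subgroup generated by
$\sigma_0$ contains an element $\sigma$ with $\cyc(\sigma)a'=a$ in $\Zz_\ell$.
Since $a\equiv a'$ modulo $d/Q$, we have $\rho(\sigma)H_a=H_{a'}$. Furthermore
${}^\sigma j_i=j_i\circ\zeta_i$, where
$$\zeta_i=\sigma(b_i)/b_i=\xi_i^{\cyc(\sigma)-1},
\qquad\text{so that}\qquad\zeta_i^{a'}=\xi_i^{a-a'}.$$
For $x\in H_a$, formula (\ref{funct}) now gives
$$\rho(\sigma)\bigl(\xi_i^{-a}j_i^*x\bigr)=\xi_i^{-a'}j_i^*\rho(\sigma)x .$$
On the left, $\rho(\sigma)$ is a map from the line $H^n_\dR(B)_a$ to the line
$H^n_\dR(B)_{a'}$, and it does not depend on $i$. By Lemma \ref{disc}, the
$i$-th coordinate of $J_a$ is $\xi_i^{-a}j_i^*$. The assertion follows.
\hfill$\Box$

The new part of the group algebra $\Qq_\ell[\mu_d]$ is a product of fields,
each of which is stable under $G_F$. Let $A$ be one of them, and let $V$ be
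the corresponding summand of $H^n(X_{d,\ol K},\Qq_\ell)$. It is an
$N$-dimensional $A$-space with a semilinear action of $G_F$. We have
$$D_\pst(V)\otimes\Cc_\ell=\bigoplus_{a\in O}H_a ,$$
where $O$ is a coset of $\mathrm{Gal}(\Qq_\ell(\mu_d)/\Qq_\ell)$ in
$(\Zz/d)^\times$. Thus $O$ is a union of classes.

Fix decompositions over $\Qq$ of the representations $\bigwedge^r\mf{gl}_N$ of
$\GL_N$, for $0\le r\le N^2$, into irreducible summands. There are finitely
many summands $E$. Each gives a tensor construction, hence a
$G_F$-representation $E(V)\subset\bigwedge^r_A\End_A(V)$, and this
construction commutes with $D_\pst$.

\begin{lemm}\label{noline}
If $d$ is large and $E$ is a non-trivial summand, then $E(V)$ contains no
$G_F$-stable $A$-line.
\end{lemm}

{\em Proof.} Suppose that $L$ is such a line. Then
$D_\pst(L)\otimes\Cc_\ell=\bigoplus_{a\in O}L_a$ with lines
$L_a\subset E(H_a)$. Let $\deg L_a$ be the largest $p$ with
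$L_a\subset\Fil^pE(H_a)$.

By Lemma \ref{disc} and Theorem \ref{hk}, the maps $j_i^*$ identify
$D_\pst(V)$ with the sum of $N$ copies of the $A$-part of $H^n_\HK(B)$,
compatibly with Frobenius. This $A$-part has rank one over
$A\otimes\Qq_\ell^\nr$. Hence all slopes of $D_\pst(\End_AV)$ are zero, and so
are those of $D_\pst(L)$. It follows that
\begin{equation}\label{sum}
\sum_{a\in O}\deg L_a=0 .
\end{equation}

The basis $(e_j)$ identifies all the filtered spaces $E(H_a)$ with
$E\otimes\Cc_\ell$, filtered by one fixed diagonal cocharacter. This
cocharacter is not central, by Proposition \ref{derham} c). As $E$ is a
non-trivial representation of $\mathrm{PGL}_N$, its weights on $E$ have sum
zero and are not all zero. So there is a linear form $\varphi\ne0$ on $E$ which
vanishes on $\Fil^0E$. Let $C>0$ be the largest weight. Then $\deg L_a\le C$
for all $a$, and $\deg L_a\le-1$ whenever $\varphi(L_a)\ne0$.

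Let $\cA\subset O$ be a class. The operators $\rho(\sigma)$ permute the $L_a$.
By Lemma \ref{transport}, the line $J_aL_a$ is therefore the same for all
$a\in\cA$. Let $w=\sum w_\nu$ be a generator of it, decomposed according to
the weights $\nu\in\Zz^N$ of $E$. Then $\varphi(L_a)=0$ if and only if
$$\sum_\nu(\beta^{-\nu})^a\,g_\nu(a/d)=0,
\qquad\text{where } g_\nu=\varphi(\Pi^{-1}w_\nu).$$
The $g_\nu$ lie in $\cV\otimes_K\Cc_\ell$, where $\cV$ is the span of the
matrix coefficients of $\Pi^{-1}$ on $E$. By Corollary \ref{nonzero} the map
$w_\nu\mapsto g_\nu$ is injective over $K$, hence over $\Cc_\ell$. So the
$g_\nu$ are not all zero. No quotient of two of the numbers $c^{-\nu}$ is a
root of unity, because $f$ is admissible. Theorem \ref{zeros} with
$\varepsilon=1/(C+2)$ now gives
$$\sum_{a\in\cA}\deg L_a\le\bigl(\varepsilon C-(1-\varepsilon)\bigr)|\cA|<0$$
for large $d$. Summing over the classes in $O$ contradicts (\ref{sum}).
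\hfill$\Box$

{\em End of the proof of Theorem \ref{main}.} Let $\mf h\subset\End_A(V)$ be
the $A$-span of the Lie algebra of the image of $G_F$, and put
$r=\dim_A\mf h$. The line $\bigwedge^r\mf h$ is $G_F$-stable. By Lemma
\ref{noline} it projects to zero in $E(V)$ for every non-trivial summand $E$.
So it is fixed by $\GL_A(V)$, and $\mf h$ is an ideal of $\End_A(V)$. If
$\mf h$ consisted of scalars, then an open subgroup of $G_F$ would act
trivially on $\End_A(V)$. The filtration of $\End(H_a)$ would then be trivial,
contrary to Proposition \ref{derham} c). Hence $\mf h\supset\mf{sl}_N(A)$.
This holds for every $A$. So, for $\ell=\ell(d)$, the Zariski closure of the
Galois image on every $H_\chi$ contains $\SL_N$.

It remains to treat the other primes. Regard $\chi$ as a character with values
in $\Qq(\mu_d)$. Its eigenspaces vanish outside degree $n$, so the Lefschetz
trace formula shows that the $\mf l$-adic representations $H_\chi$ form a
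compatible system over $\Qq(\mu_d)$. By Theorem \ref{hui}, the monodromy groups
of all their semisimplifications have semisimple rank $N-1$. The only
connected semisimple subgroup of $\GL_N$ of rank $N-1$ is $\SL_N$. So every
member of the system is irreducible, and its monodromy group contains $\SL_N$.
Finally, the determinant has infinite order, since it has weight $nN\neq0$.
\hfill$\Box$

\section{Applications}

In this section we show that admissible pencils are abundant, and we draw the
consequences for algebraic cycles.

\begin{prop}\label{origin}
Let $f$ be a Lefschetz pencil over $K$ with non-zero vanishing cohomology, for
which $\infty$ is a regular value. Then $f-t_0$ is admissible for all but
finitely many $t_0\in K$.
\end{prop}

{\em Proof.} The functions $c_i-t$ are multiplicatively independent modulo
constants. So the curve which they parametrize in $\Gm^N$ lies in no translate
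of a proper subtorus. By \cite[Thm.\ 1]{BMZ}, the points of such a curve with
multiplicatively dependent coordinates have bounded height. There are only
finitely many $t_0\in K$ of bounded height.\hfill$\Box$

A {\em Tate class} is a class in $H^{2j}(X_{d,\ol K},\Qq_\ell(j))$ which is
fixed by an open subgroup of $G_K$. The Tate conjecture asserts that, for all
$j$ and $\ell$, such classes are linear combinations of cycle classes. The
semisimplicity conjecture asserts that all the representations
$H^j(X_{d,\ol K},\Qq_\ell)$ are semisimple.

\begin{coro}\label{tate}
Let $f$ be admissible. There is an integer $d_1\ge1$ such that, for all $d$ and
$\ell$, the cohomology of $X_d$ is the sum of the cohomology of
$X_{\gcd(d,d_1)}$ and a semisimple representation without non-zero Tate
classes. In particular:
\begin{enumerate}
\item[i)] Each of the two conjectures holds for $X_d$ if and only if it holds
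for $X_{\gcd(d,d_1)}$.
\item[ii)] If $Z=\Pp^2$, or $Z=\Pp^3$, or $f$ is a pencil of hyperplane
sections of a cubic fourfold in $\Pp^5$, then both conjectures hold for $X_d$
whenever $\gcd(d,d_1)=1$.
\end{enumerate}
\end{coro}

{\em Proof.} Take $d_0\ge2$ large enough for Theorem \ref{main} and Proposition
\ref{derham} b). Let $d_1$ be the least common multiple of the positive
integers below $d_0$. We have
$$H^j(X_d)=\bigoplus_{d'\mid d}H^j(X_{d'})^\new ,$$
and the summands with $d'\mid d_1$ make up $H^j(X_{\gcd(d,d_1)})$. The other
summands have $d'\ge d_0$ and vanish unless $j=n$. Over $\ol\Qq_\ell$ they are
sums of spaces $H_\chi$. Each $H_\chi$ has dimension $N\ge2$ and is
irreducible under every open subgroup of $G_{K(\mu_{d'})}$. This proves the
first assertion, and i) follows by pulling back and pushing forward cycles.

For ii) we must check both conjectures for $X$. It is the blow-up of $\Pp^2$
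in points, of $\Pp^3$ in a smooth curve, or of a cubic fourfold in a smooth
cubic surface. The first case is clear. The second follows from the
semisimplicity theorem of Faltings \cite{Fal} for $H^1$ of the curve. In the
third case both conjectures hold for the cubic fourfold by Andr\'e \cite{An},
and the cohomology of the surface is algebraic.\hfill$\Box$

For algebraic classes a weaker hypothesis is enough.

\begin{prop}
Let $f$ have non-zero vanishing cohomology, and assume only that $c_i/c_j$ is
not a root of unity for $i\ne j$. Then the rank of the group of algebraic
cycles on $X_{d,\ol K}$ modulo homological equivalence is bounded
independently of $d$.
\end{prop}

{\em Proof.} It suffices to show, for $n$ even, $d$ large and $\ell=\ell(d)$,
that the space $W$ of Tate classes in the new part of $H^n$ is zero. By
Proposition \ref{derham} c), some coordinate $\varphi$ on $M$ vanishes on
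$\Fil^{n/2}M$. Let $v_i\in M\otimes_{K(s)}K((1/s))$ be the $i$-th column of
$\Pi^{-1}$. Lemma \ref{pi} gives $\tau v_i=c_i\kappa v_i$. So the smallest
subspace of $M$ whose span contains $v_i$ is $\tau$-stable, and it equals $M$
by Proposition \ref{simple}. Thus $g_i=\varphi(v_i)\ne0$.

The space $W$ is stable under $G_F$ and $\mu_d$, and it gives subspaces
$W_a\subset\Fil^{n/2}H_a$. Lemmas \ref{disc} and \ref{transport} do not use
admissibility, so $J_aW_a$ depends only on the class of $a$. If it contains a
vector $(w_i)\ne0$, then $\sum_i\beta_i^{-a}w_ig_i(a/d)=0$ on the whole class.
This contradicts Theorem \ref{zeros}.\hfill$\Box$

\section{Appendix. Proof of Theorem \ref{zeros}}

In this Appendix, constants depend only on $K$, $m$, the $\gamma_i$, $\cV$ and
$\varepsilon$. In particular they do not depend on $\ell$.

Choose a basis of $\cV$ whose elements have distinct orders at $s=\infty$.
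After multiplying $\cV$ by a power of $s$, we may assume that it consists of
series $h_p=s^p(1+O(1/s))$, where $p$ runs through a subset of
$\{0,\dots,P-1\}$. As the $h_p$ are tempered, for large $d$ and $a$ prime to
$d$ we have
$$h_p(a/d)=(a/d)^p\,(1+\eta_p(a)),\qquad|\eta_p(a)|=O(1/Q).$$
Put $\eta_p=0$ for the remaining $p<P$. By Szemer\'edi's theorem \cite{Sz}
there is a constant $L$ such that every subset of $\{1,\dots,L\}$ with at
least $\varepsilon L/4$ elements contains an arithmetic progression of length
$rP$.

\begin{lemm}\label{ap}
For large $d$, the solutions in $\cA$ contain no progression
$a_\nu=a_0+\nu k\delta$, $0\le\nu<rP$, with $1\le k\le L$.
\end{lemm}

{\em Proof.} Suppose they do, and put $\theta_i=\beta_i^{k\delta}$. Expanding
the $g_i$ in the basis $(h_p)$ gives a non-trivial linear relation between the
columns of the square matrix
$$\bigl(\theta_i^{\,\nu}\,a_\nu^{\,p}\,(1+\eta_p(a_\nu))\bigr),$$
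whose rows are indexed by $\nu$ and whose columns are indexed by the pairs
$(i,p)$. So its determinant is zero.

We have $\theta_i^{mQ}=\gamma_i^{mk\ell^e}$, and these numbers lie in a fixed
finite subset of $K^\times$. Hence $|\theta_i|$ is bounded above and below by
positive constants. Omitting the $\eta_p$ therefore changes the determinant by
$O(1/Q)$. Without them it is the confluent Vandermonde determinant
$$\pm\prod_{i=1}^r\Bigl((k\delta\,\theta_i)^{P(P-1)/2}\prod_{p<P}p!\Bigr)
\prod_{i<j}(\theta_j-\theta_i)^{P^2}.$$
It suffices to bound its absolute value below by a positive constant.

First, $|k\delta|=|k\ell^e|\ge1/(Lm)$ and $|p!|\ge1/p!$. Next let
$x=\theta_i/\theta_j$ with $i\ne j$. If $|x-1|<1$, then
$$|x-1|\ge|x^{mQ}-1|=\bigl|(\gamma_i/\gamma_j)^{mk\ell^e}-1\bigr| .$$
The element on the right is non-zero and lies in a fixed finite subset of $K$.
So $|x-1|$ is bounded below by a positive constant in every case, and the same
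holds for $|\theta_j-\theta_i|$. As $Q\to\infty$, we get a contradiction.
\hfill$\Box$

{\em Proof of Theorem \ref{zeros}.} For large $d$, the class $\cA$ lies in a
progression with difference $\delta$ and $Q/\ell^e$ terms, and it contains at
least half of these terms. Cut the progression into blocks of length $L$ and
one shorter block. By Lemma \ref{ap} and the choice of $L$, the number of
solutions is at most
$$\frac{\varepsilon}{4}\cdot\frac{Q}{\ell^e}+L
\le\frac{\varepsilon}{2}\,|\cA|+L .$$
Since $|\cA|\ge Q/(2m)$, this is at most $\varepsilon|\cA|$ for large $d$.
\hfill$\Box$

\end{document}
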